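# The arithmetic rank of reductive nullcones and of generic residual intersections in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every representation of every reductive group, in every characteristic, we prove that the arithmetic rank of the nullcone equals the dimension of the invariant ring. We also compute the arithmetic rank of the generic residual intersections of a regular sequence in any Noetherian ring, and of an $\mathfrak m$-primary ideal in any Noetherian local ring. For an arbitrary ideal and large residual order, we give lower and upper bounds that often coincide.

## 1. Introduction

The arithmetic rank $\operatorname{ara}\mathfrak a$ of an ideal is the least number of elements generating it up to radical. Let $X$ and $y$ be $m\times n$ and $n\times1$ matrices of indeterminates over a field or $\mathbb Z$, with $m\ge n\ge2$. Batavia, Mohana Sundaram, Murray and Pandey [BMMP] proved that

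$$\operatorname{ara}\big(I_n(X)+(Xy)\big)=n(m-n+1)+1. \tag{1.1}$$

This ideal is both a nullcone ideal for $\mathrm{SL}_n$ and the generic $m$-residual intersection of $(y)$. We extend (1.1) in both directions.

### Nullcones

Let $G$ act linearly on a polynomial ring $S$, and let $S^G_+$ be the homogeneous maximal ideal of $S^G$. Besides (1.1), the equality $\operatorname{ara}(S^G_+S)=\dim S^G$ was known in these cases:

- for linearly reductive groups, hence for reductive groups in characteristic zero [JPSW, Theorem 1.1];
- for $\mathrm{SL}_n$ acting on copies of its standard representation, by Bruns and Schwänzl [BS];
- for the classical groups acting on copies of the standard representation and its dual, in characteristic other than two, by Jeffries, Pandey, Singh and Walther [JPSW] and by Batavia, Maithani and Mohana Sundaram [BMM].

In positive characteristic, the classical cases rest on separate étale cohomology computations. We prove the general statement.

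**Theorem A.** *Let $K$ be any field. Let $G$ be a reductive algebraic group over $K$, possibly disconnected, acting on a finitely generated $K$-algebra $S$.*

1. *If $\mathfrak p$ is a minimal prime of an ideal $\mathfrak a\subset S^G$, then $\operatorname{Spec}S\setminus V(\mathfrak aS)$ is not a union of fewer than $\operatorname{ht}\mathfrak p$ affine open sets. In particular, $\operatorname{ara}(\mathfrak aS)\ge\operatorname{ht}\mathfrak p$.*
2. *If $S$ is $\mathbb N$-graded with $S_0=K$ and the action preserves degrees, then*
$$\operatorname{ara}(S^G_+S)=\dim S^G.$$

For example, let $m\ge2$. The variety of $m$-tuples of $n\times n$ matrices that are simultaneously conjugate to strictly upper triangular matrices needs exactly $(m-1)n^2+1$ equations, in every characteristic. Theorem A also settles characteristic two for the $\mathrm{GL}$, $\mathrm{SL}$ and $\mathrm{Sp}$ nullcones of [JPSW, BMM].

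### Residual intersections

Let $R$ be a Noetherian ring and $I=(f_1,\dots,f_n)$ a proper ideal. Let $X$ be an $m\times n$ matrix of indeterminates, with $m\ge n\ge1$. Put

$$J_m=(Xf):IR[X].$$

When $\operatorname{ht}J_m\ge m$, this is the generic $m$-residual intersection of Huneke and Ulrich [HU]. We do not need the height condition.

For a regular sequence in a local or graded ring, [BMMP, Theorem 4.9] gives the upper bound in (1.1). It gives equality only in characteristic zero, under a further hypothesis on $R$. More recently, Batavia, Pandey and Walther [BPW] computed $\operatorname{ara}J_m$ for the submaximal Pfaffians of a generic alternating matrix.

**Theorem B.** *Let $m\ge n\ge2$.*

1. *If $f_1,\dots,f_n$ is a regular sequence in any Noetherian ring, then $\operatorname{ara}J_m=n(m-n+1)+1$.*
2. *If $(R,\mathfrak m)$ is any Noetherian local ring of dimension $d\ge1$, and $f_1,\dots,f_n$ minimally generate an $\mathfrak m$-primary ideal, then*
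$$\operatorname{ara}J_m=\max\{m,\ n(m-n)+d+1\}.$$

For general $I$, let $\varphi$ be a $p\times n$ matrix whose rows generate the syzygies of $f$. Let $\mathfrak c$ be the ideal generated by its entries. Write $\operatorname{bight}\mathfrak c$ for the largest height of a minimal prime of $\mathfrak c$.

**Theorem C.** *Suppose $\mathfrak c\ne R$, as holds for minimal generators in the local or graded case. Then*

$$\operatorname{ara}J_m\ge n(m-n)+1+\operatorname{bight}\mathfrak c .$$

*If moreover $m\ge n(p+2)-2$, then*

$$\operatorname{ara}J_m\le n(m-n)+1+\operatorname{ara}\mathfrak c .$$

The two bounds coincide for every linearly presented homogeneous ideal of $K[z_1,\dots,z_d]$, since $\mathfrak c$ is then generated by linear forms. They also coincide for the ideal of any smooth subvariety of $\mathbb P^{d-1}$ that is not a complete intersection. There $\sqrt{\mathfrak c}=(z_1,\dots,z_d)$, so $\operatorname{ara}J_m=n(m-n)+d+1$ for large $m$.

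For the generic Pfaffians the bounds equal $n(m-n)+1+\binom n2$, in agreement with [BPW], whose result also covers small $m$. We do not claim that our threshold on $m$ is optimal.

### Sources of the ideas

The use of étale cohomology to bound arithmetic rank follows [BS]. The main step for Theorem A is a base change property of quotient maps, Proposition 3.1. In characteristic zero, a property of this kind was proved by Kinjo [K]. Our proof uses two devices of Seshadri [Se]: a factor $G/B$ to remove strictly semistable points, and a finite cover to remove finite stabilizers.

The lower bounds in Theorems B and C use theorems of Gabber [ILO]. The upper bounds perturb the sums of minors used in [BV, Lemma 5.9] and [BMMP].

## 2. Preliminaries

Let $\operatorname{cov}U$ be the least number of affine open sets covering a scheme $U$. For an ideal $\mathfrak a\subset S$ we have $\operatorname{ara}\mathfrak a\ge\operatorname{cov}(\operatorname{Spec}S\setminus V(\mathfrak a))$. If there is an affine morphism $U'\to U$, then $\operatorname{cov}U'\le\operatorname{cov}U$.

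Sheaves are étale sheaves of vector spaces over $\Lambda=\mathbb F_\ell$, where the prime $\ell$ is invertible on the schemes considered. Tate twists are trivial on these schemes and are omitted. The Čech spectral sequence gives the following.

**(2.1)** Let $F$ be a bounded complex on a separated Noetherian scheme $U$. Suppose $H^i(W,F)=0$ for all $i>N$ and all affine open $W\subset U$. Then $H^i(U,F)=0$ for $i\ge N+\operatorname{cov}U$.

We use proper and smooth base change, duality, and cohomological descent along finite surjections [SGA4]. For separated schemes of finite type over an algebraically closed field $k$, we also use three standard results.

**(2.2)** (Deligne [SGA4½, Th. finitude].) The functors $Rf_*$ preserve bounded constructible complexes. For a projection $\mathrm{pr}:G\times\Sigma\to\Sigma$, we have $R\mathrm{pr}_*\mathrm{pr}^*F=R\Gamma(G,\Lambda)\otimes F$.

**(2.3)** (Artin [SGA4, XIV 3.1].) If $f$ is affine and $F$ is constructible, then $\dim\operatorname{supp}R^if_*F\le\dim\operatorname{supp}F-i$. In particular, $H^i(W,F)=0$ if $W$ is affine and $i>\dim\operatorname{supp}F$.

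**(2.4)** (Nagata, Mumford, Haboush [MFK, Chapter 1 and Appendix 1].) Let a reductive group $G$ act on an affine scheme $\mathcal X$. Then $\mathcal X/\!/G=\operatorname{Spec}k[\mathcal X]^G$ is of finite type. The quotient map is surjective, and each closed fibre contains exactly one closed orbit. If $\mathcal X'\subset\mathcal X$ is closed and $G$-stable, then $\mathcal X'/\!/G\to\mathcal X/\!/G$ is finite and injective.

**Lemma 2.1.**

1. *If $G$ is connected reductive, then $H^{\dim G}(G,\Lambda)\cong\Lambda$ and the higher groups vanish.*
2. *Let $\mathrm{St}(j,m)$ be the variety of $m\times j$ matrices of rank $j$. Then $H^i_c(\mathrm{St}(j,m),\Lambda)$ is zero for $i<j^2$ and is $\Lambda$ for $i=j^2$.*

*Proof.* Consider a Zariski locally trivial fibration over a smooth connected projective variety of dimension $u$. Suppose the top cohomology of the fibre is $\Lambda$, in degree $v$. The higher direct images of $\Lambda$ are Zariski locally constant, hence constant. By the Leray spectral sequence, the top cohomology of the total space is $\Lambda$, in degree $2u+v$.

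For (1), apply this to $G\to G/B$, where $B$ is a Borel subgroup. The fibre is $\mathbb G_m^v\times\mathbb A^u$, and $\dim G=2u+v$.

For (2), apply it to $\mathrm{St}(j,m)\to\mathrm{Gr}(j,m)$, with fibre $\mathrm{GL}_j$. The top degree is $2j(m-j)+j^2=2mj-j^2$. Poincaré duality gives the claim. ∎

## 3. Base change for reductive quotients

In this section $k$ is algebraically closed and $G$ is connected reductive.

Call a sheaf $F$ on a $G$-scheme $\mathcal X$ *invariant* if its pullbacks to $G\times\mathcal X$ by the action and by the projection are isomorphic. For equivariant maps, pullback and extension by zero preserve invariance. So do higher direct images, by smooth base change.

**Proposition 3.1.** *Let $\mathcal X$ be an affine $G$-scheme of finite type, with quotient $\pi:\mathcal X\to Y=\mathcal X/\!/G$. Let $y\in Y$ be a closed point. If an invariant constructible sheaf $F$ vanishes on $\pi^{-1}(y)$, then $(R\pi_*F)_y=0$.*

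We first treat proper actions, meaning that $(g,x)\mapsto(gx,x)$ is a proper map. We then reduce to that case.

**Lemma 3.2.** *Proposition 3.1 holds if $\mathcal X$ is normal and irreducible and the action is proper.*

*Proof.* All orbits are closed and all stabilizers are finite. So the closed fibres of $\pi$ are orbits, and $Y$ is normal and irreducible of dimension $\dim\mathcal X-\dim G$.

Choose a closed point $x\in\pi^{-1}(y)$. Choose $\dim G$ functions on $\mathcal X$ that restrict to a system of parameters of the fibre at $x$. Their zero scheme $H$ is quasi-finite over $Y$ at $x$, and $\dim_xH\ge\dim Y$.

By étale localization of quasi-finite maps [EGA, 18.12.1], there is a connected affine étale neighbourhood $(Y',y')$ of $y$ such that some open neighbourhood $\Sigma$ of $(x,y')$ in $H\times_YY'$ is finite over $Y'$. The scheme $Y'$ is normal and connected, hence irreducible. So $\Sigma\to Y'$ is surjective, by dimension.

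Put $\mathcal X'=\mathcal X\times_YY'$. The action map $a:G\times\Sigma\to\mathcal X'$ factors as

$$G\times\Sigma\longrightarrow\mathcal X'\times_{Y'}\Sigma\longrightarrow\mathcal X'.$$

The first arrow is a base change of $G\times\mathcal X\to\mathcal X\times_Y\mathcal X$, which is proper, affine and surjective. The second arrow is finite and surjective. Hence $a$ is finite and surjective.

Let $\mathcal X_r$ be the $(r+1)$-fold fibre power of $a$, with the diagonal action. Its first projection to $G\times\Sigma$ is finite and equivariant. Let $\Sigma_r$ be the preimage of $\{1\}\times\Sigma$. The action identifies $G\times\Sigma_r$ with $\mathcal X_r$, and the map $\sigma_r:\Sigma_r\to Y'$ is finite.

Let $F_r$ be the pullback of $F$ to $\Sigma_r$. By invariance, the pullback of $F$ to $\mathcal X_r=G\times\Sigma_r$ is isomorphic to $\mathrm{pr}^*F_r$. Cohomological descent and (2.2) give a spectral sequence

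$$E_1^{r,i}\cong H^i(G,\Lambda)\otimes(\sigma_{r*}F_r)_{y'}\ \Longrightarrow\ (R^{r+i}\pi_*F)_y .$$

Every $E_1$ term is zero, because $\sigma_r$ is finite and $F_r$ vanishes over $y'$. ∎

**Lemma 3.3.** *Let $V$ be a representation of $G$, with quotient $\pi:V\to Y$. There are a normal irreducible $G$-variety $\Omega$, an equivariant map $b:\Omega\to V$, and a factorization of $\pi b$ as $\Omega\xrightarrow{q}Z\xrightarrow{h}Y$ such that:*

1. *$h$ is projective;*
2. *$Z$ is covered by affine open sets $Z_0$ for which $q^{-1}(Z_0)$ is an affine $G$-variety with proper action and quotient $Z_0$;*
3. *$b$ has a section, not necessarily equivariant.*

*Proof.* **Construction.** Embed $G$ in some $\mathrm{SL}(E)$. Let $\overline G$ be the normalization of the closure of $G$ in $\mathbb P(\operatorname{End}E\oplus k)$, with $G$ acting by left multiplication. The pullback $A$ of $\mathcal O(1)$ is ample and linearized. It has an invariant section $z$ with $\{z\neq0\}=G$.

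Fix a maximal torus and a Borel subgroup $T\subset B$. Put $P=\overline G\times G/B$, with the diagonal action.

Only finitely many subgroups of $T$ occur as stabilizers of points of $V\times P$. Indeed, in an equivariant projective embedding, the stabilizer of a point depends only on which of its weight components are nonzero. So there are finitely many nontrivial cocharacters $\rho_i$ of $T$ such that any point fixed by a nontrivial cocharacter of $T$ is fixed by some $\rho_i$.

Choose a character $\lambda$ of $T$ such that the associated linearized line bundle $L_\lambda$ on $G/B$ is very ample and

$$\langle w\lambda,\rho_i\rangle\ne0\quad\text{for all $i$ and all $w$ in the Weyl group.}$$

This is possible because finitely many hyperplanes do not cover the open ample cone.

Take $0\neq u\in H^0(G/B,L_\lambda)$. The formula $\tilde u(g,\xi)=(gu)(\xi)$ defines a nonzero invariant section of $\mathcal O\boxtimes L_\lambda$ on $G\times G/B$. Choose a positive integer $N$ exceeding every $|\langle w\lambda,\rho_i\rangle|$, and so large that $z^N\tilde u$ extends to a section $\sigma$ of $L=A^N\boxtimes L_\lambda$ on $P$. By density, $\sigma$ is invariant.

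Put
$$\mathcal R=\bigoplus_{e\ge0}k[V]\otimes H^0(P,L^e),\qquad Z=\operatorname{Proj}\mathcal R^G.$$
Let $\Omega\subset V\times P=\operatorname{Proj}\mathcal R$ be the semistable locus. It is the union of the affine sets $\Omega_f=\{f\ne0\}$, for $f\in\mathcal R^G$ homogeneous of positive degree. Let $b$ be the projection to $V$ and $q$ the quotient map.

Then (1) holds, and the open sets $\Omega_f/\!/G$ cover $Z$. If $\sigma(p_0)\ne0$, then $v\mapsto(v,p_0)$ is a section of $b$, which gives (3). It remains to prove that $G$ acts properly on each $\Omega_f$.

**No point of $\Omega$ is fixed by a nontrivial cocharacter of $T$.** Otherwise some $\rho_i$ fixes a point of $\Omega$. Its weight on the fibre of $L$ there is zero, since an invariant section of a positive power of $L$ is nonzero at that point.

The weight of $\rho_i$ on $L_\lambda$ is constant on each connected component of $(G/B)^{\rho_i}$. Each component contains a $T$-fixed point, by Borel's fixed point theorem. So the weight on $L$ has the form $Na\pm\langle w\lambda,\rho_i\rangle$ with $a\in\mathbb Z$. This is nonzero by the choice of $\lambda$ and $N$, a contradiction.

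**Properness.** We follow the argument of [MFK, Proposition 2.4]. Put $O=k[[t]]$. By the valuative criterion, it suffices to show that if $x\in\Omega_f(O)$ and $g\in G(k((t)))$ satisfy $gx\in\Omega_f(O)$, then $g\in G(O)$.

The Cartan–Iwahori decomposition gives $g=g_1\rho(t)g_2$, with $g_1,g_2\in G(O)$ and $\rho$ a cocharacter of $T$. Replacing $x$ by $g_2x$, we may assume $g=\rho(t)$.

Embed $\Omega_f$ equivariantly as a closed subvariety of a representation, and decompose $x=\sum x_j$ by $\rho$-weights. Each $t^jx_j$ has entries in $O$, so $x_j(0)=0$ for $j<0$. Hence $\lim_{c\to0}\rho(c)x(0)$ exists in $\Omega_f$. This limit is fixed by $\rho$, so $\rho$ is trivial. ∎

*Proof of Proposition 3.1.* Choose an equivariant closed embedding $\iota:\mathcal X\to V$ in a representation. The map $\mathcal X/\!/G\to V/\!/G$ is finite and injective. So we may replace $(\mathcal X,F)$ by $(V,\iota_*F)$ and apply Lemma 3.3.

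The sheaf $b^*F$ is invariant and vanishes on $q^{-1}h^{-1}(y)$. By Lemma 3.2, the constructible complex $Rq_*b^*F$ vanishes at every closed point of $h^{-1}(y)$, hence on all of $h^{-1}(y)$. Proper base change for $h$ gives

$$(R(\pi b)_*b^*F)_y=0.$$

The section of $b$ is a morphism over $Y$. Pullback along it is a left inverse of $R^i\pi_*F\to R^i(\pi b)_*b^*F$. Thus $(R^i\pi_*F)_y=0$ for all $i$. ∎

## 4. Proof of Theorem A

Part (2) follows from part (1). Indeed, $S^G_+$ has height $\dim S^G$, and a homogeneous system of parameters of $S^G$ gives the upper bound. We prove (1), and may assume $\operatorname{ht}\mathfrak p\ge1$.

**Step 1: reductions.** Let $k=\overline K$, let $S'=S\otimes_Kk$, and let $G'$ be the identity component of $G_k$. The extension $S^G\subset S'^{G'}$ is integral. By going up and incomparability, some prime over $\mathfrak p$ has the same height and is minimal over $\mathfrak aS'^{G'}$. So we may assume that $K=k$ and that $G$ is connected.

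Write $\pi:\mathcal X=\operatorname{Spec}S\to Y=\operatorname{Spec}S^G$, and put $e=\dim V(\mathfrak p)$. Choose a closed point $y\in V(\mathfrak p)$ on no other component of $V(\mathfrak a)$.

Some component of $Y$ containing $V(\mathfrak p)$ has dimension $e+\operatorname{ht}\mathfrak p$. Cut it by $e$ functions forming a system of parameters of $V(\mathfrak p)$ at $y$, and take a component $C$ through $y$. Then $\dim C\ge\operatorname{ht}\mathfrak p$, and $y$ is isolated in $C\cap V(\mathfrak a)$. After inverting an invariant, $C\cap V(\mathfrak a)=\{y\}$.

Now replace $\mathcal X$ by $\pi^{-1}(C)$. By (2.4), its quotient is homeomorphic to $C$. It therefore suffices to prove the following.

> If $Y$ is irreducible of dimension $d\ge1$, and $U=\pi^{-1}(Y\setminus\{y\})$ for a closed point $y$, then $\operatorname{cov}U\ge d$.

**Step 2: a test complex.** The closure of a closed point of the generic fibre of $\pi$ is generically finite over $Y$. So there are a dense affine open set $Y^0\subset Y\setminus\{y\}$ and a smooth closed subvariety $\Sigma\subset\mathcal X^0=\pi^{-1}(Y^0)$ such that $\tau:\Sigma\to Y^0$ is finite and surjective.

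Let $j:Y^0\to Y$ and $\tilde\jmath:\mathcal X^0\to\mathcal X$ be the inclusions. Let $a:G\times\Sigma\to\mathcal X^0$ be the action map. Put $g=\dim G$ and

$$F=\tilde\jmath_!\,Ra_*\Lambda,\qquad E=j_!\,\tau_*\Lambda .$$

The map $a$ is affine, so (2.3) gives $\dim\operatorname{supp}\mathcal H^i(F)\le g+d-i$. Applying (2.3) again, $H^i(W,F)=0$ for every affine open $W\subset\mathcal X$ and every $i>g+d$. By (2.1),

$$H^i(U,F)=0\qquad\text{for } i\ge g+d+\operatorname{cov}U. \tag{4.1}$$

**Step 3: nonvanishing.** The sheaves $\mathcal H^i(F)$ are invariant and vanish over $Y\setminus Y^0$. By Proposition 3.1 and constructibility, $R\pi_*F$ vanishes on $Y\setminus Y^0$. On $Y^0$ it equals $R\Gamma(G,\Lambda)\otimes\tau_*\Lambda$, by (2.2) and the identity $\pi a=\tau\circ\mathrm{pr}$. Hence $R\pi_*F=R\Gamma(G,\Lambda)\otimes E$, and

$$H^*(U,F)=H^*(G,\Lambda)\otimes H^*(Y\setminus\{y\},E). \tag{4.2}$$

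Since $\Sigma$ is smooth of dimension $d$, the Verdier dual of $E$ is $Rj_*\tau_*\Lambda[2d]$. So $H^{2d}_{\{y\}}(Y,E)$ is dual to the stalk $(j_*\tau_*\Lambda)_y$. The section $1$ has a nonzero germ in this stalk, because $\Sigma\to Y$ is dominant.

As $Y$ is affine and $2d>d$, we have $H^{2d}(Y,E)=0$. The exact sequence of cohomology with supports now gives $H^{2d-1}(Y\setminus\{y\},E)\ne0$.

By (4.2) and Lemma 2.1, $H^{g+2d-1}(U,F)\neq0$. Comparing with (4.1) gives $\operatorname{cov}U\ge d$. ∎

## 5. The lower bound in Theorem C

The ideal $J_m$ is the annihilator of $IR[X]/(Xf)$. This module is the quotient of $R[X]^n$ by the rows of $\varphi$ and $X$. Therefore

$$V(J_m)=\Big\{\operatorname{rank}\begin{pmatrix}\varphi\\ X\end{pmatrix}<n\Big\}, \tag{5.1}$$

where ranks are taken over residue fields.

To handle arbitrary Noetherian rings we use three theorems of Gabber.

**(G1)** [ILO, Exposé XVI.] If $D$ is regular and strictly local of dimension $d$, with closed point $o$, then $H^{2d}_{\{o\}}(D,\Lambda)\cong\Lambda$.

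**(G2)** [ILO, Exposé XVIII$_{\mathrm A}$.] An open subset of a strictly local Noetherian scheme of dimension $d>0$ has $\ell$-cohomological dimension at most $2d-1$.

**(G3)** [ILO, Exposé XV; a special case of the affine Lefschetz theorem.] Let $D$ be excellent and strictly local of dimension $d$. If $W\subset\mathbb A^N_D$ is an affine open set, then $H^i(W,\Lambda)=0$ for $i>d+N$.

**Lemma 5.1.** *Let $D$ be the spectrum of a complete Noetherian local domain of dimension $d$ with separably closed residue field. Let $o$ be its closed point. For all but finitely many primes $\ell$:*

1. *$H^{2d}_{\{o\}}(D,\Lambda)\ne0$;*
2. *$\operatorname{Ext}^i_D(F,\Lambda)=0$ for all constructible sheaves $F$ and all $i>2d$.*

*Proof.* (1) By Cohen's structure theorem, there is a finite surjection $\nu:D\to D_0$ with $D_0$ regular and strictly local. Let $\ell$ be invertible on $D$ and prime to the generic degree of $\nu$.

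Let $j$ be the inclusion of a dense open subset of $D_0$ over which $\nu$ is flat. Since $D_0$ is normal, $j_*\Lambda=\Lambda$. So the trace $j^*\nu_*\Lambda\to\Lambda$ of [SGA4, XVII 6.2.3] extends by adjunction to a map $\nu_*\Lambda\to\Lambda$. Its composite with $\Lambda\to\nu_*\Lambda$ is multiplication by the degree. Thus $\Lambda$ is a direct summand of $\nu_*\Lambda$, and (G1) gives the claim.

(2) By dévissage, assume $F=w_!L$, where $w:W\to D$ is a locally closed immersion and $L$ is a local system. Then

$$\operatorname{Ext}^i_D(F,\Lambda)=H^i(W,L^\vee\otimes Rw^!\Lambda).$$

Apply (G2) to the strict localization of $D$ at $x\in W$, and use the exact sequence with supports. This shows that the stalk of $R^bw^!\Lambda$ at $x$ vanishes for $b>2\dim\mathcal O_{D,x}$; the case $\dim\mathcal O_{D,x}=0$ is immediate. So $L^\vee\otimes R^bw^!\Lambda$ is supported at points whose closures in $D$ have dimension at most $d-b/2$.

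This sheaf is the filtered union of its constructible subsheaves. For a nonzero such subsheaf, let $C$ be the closure of its support in $D$. Then $C$ is strictly local of dimension at most $d-b/2$, and $W\cap C$ is open in $C$. By (G2), or trivially if $\dim C=0$, the subsheaf has no cohomology above degree $2\dim C$.

Hence $H^a(W,L^\vee\otimes R^bw^!\Lambda)=0$ for $a+b>2d$, which proves (2). ∎

**Proposition 5.2.** *If $\mathfrak c$ has a minimal prime $\mathfrak p$ of height $d$, then*
$$\operatorname{cov}\big(\operatorname{Spec}R[X]\setminus V(J_m)\big)\ge n(m-n)+d+1.$$

*Proof.* Complete the strict henselization of $R_{\mathfrak p}$, and divide by a minimal prime whose quotient has dimension $d$. Let $D$ be the spectrum of the result, and choose $\ell$ as in Lemma 5.1. On $D$, the matrix $\varphi$ vanishes exactly at the closed point $\iota:\{o\}\to D$.

Put $N=mn$. Let $U\subset\mathbb A^N_D$ be the preimage of the complement of $V(J_m)$, with projection $\pi:U\to D$. It suffices to bound $\operatorname{cov}U$ from below.

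Consider a geometric point of $D$ where $\varphi$ has rank $n-j$. By (5.1), the fibre of $\pi$ there consists of the matrices that are injective on $\ker\varphi$. So it is isomorphic to $\mathrm{St}(j,m)\times\mathbb A^{m(n-j)}$. By Lemma 2.1, its first nonzero compactly supported cohomology group is $\Lambda$, in degree

$$j^2+2m(n-j)=n^2+(n-j)(2m-n-j).$$

This degree is $n^2$ at $o$, where $j=n$. It is larger everywhere else, since there $j<n\le m$.

Thus the bounded constructible complex $\mathcal K=R\pi_!\Lambda$ fits in a distinguished triangle

$$\iota_*\Lambda[-n^2]\longrightarrow\mathcal K\longrightarrow\mathcal K'\longrightarrow,$$

with $\mathcal K'$ concentrated in degrees greater than $n^2$. For $i=2d-n^2$ we obtain an exact sequence

$$\operatorname{Hom}(\mathcal K,\Lambda[i])\longrightarrow H^{2d}_{\{o\}}(D,\Lambda)\longrightarrow\operatorname{Hom}(\mathcal K',\Lambda[i+1]).$$

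The middle term is nonzero by Lemma 5.1(1). By Lemma 5.1(2), $\operatorname{Ext}^{i+1+b}(\mathcal H^b\mathcal K',\Lambda)=0$ for all $b>n^2$, so the last term is zero. Hence the first term is nonzero.

Duality for the smooth morphism $\pi$ identifies the first term with $H^{2N+i}(U,\Lambda)$. By (G3) and (2.1),

$$2N+2d-n^2<d+N+\operatorname{cov}U .$$

This is the required inequality. ∎

## 6. Explicit equations

Let $Z$ be a matrix with $n$ columns. For a set of row indices $A=\{a_1<\dots<a_n\}$, let $Z_A$ be the corresponding submatrix. Put

$$w(A)=\sum_j(a_j-j),\qquad \delta_w(Z)=\sum_{w(A)=w}\det Z_A .$$

Empty sums are zero. Throughout this section $e=n(m-n)+1$, so $\delta_w(X)=0$ unless $0\le w<e$.

Suppose $Z$ has rank $n$ over a field. Its *pivot set* $A$ consists of the indices of the rows that are not in the span of the preceding rows. If $\det Z_{A'}\ne0$, then $a'_j\ge a_j$ for every $j$. Therefore

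$$\delta_{w(A)}(Z)\ne0,\qquad\delta_w(Z)=0\ \text{ for }w<w(A). \tag{6.1}$$

### The upper bound in Theorem C

Let $c=\operatorname{ara}\mathfrak c$, and let $x_1,\dots,x_c$ generate $\mathfrak c$ up to radical. Replacing them by powers, assume $x_i\in\mathfrak c$. Write $x_i=\sum_\alpha b_{i\alpha}\varphi_\alpha$, where $\alpha$ runs over the positions of $\varphi$.

Append $\lceil c/n\rceil$ zero rows to $\varphi$, so that it has $p'=p+\lceil c/n\rceil$ rows. This does not affect (5.1). Choose distinct positions $\alpha_1,\dots,\alpha_c$ in the new rows, and define

$$\beta:R^{p'\times n}\to R^c,\qquad\beta_i(\Psi)=\Psi_{\alpha_i}+\sum_\alpha b_{i\alpha}\Psi_\alpha ,$$

where the sum runs over the original positions. Then $\beta(\varphi)=(x_1,\dots,x_c)$.

The kernel of $\beta$ is a free direct summand of rank $t=np'-c$. Let $v_1,\dots,v_t$ be a basis. Since $t\le np+n-1$, the hypothesis on $m$ gives $m\ge n+t-1$. Set

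$$\psi=\sum_{h=1}^t\delta_{e-h}(X)\,v_h,\qquad Z=\begin{pmatrix}\varphi+\psi\\ X\end{pmatrix}.$$

We claim that the $e+c$ polynomials $\delta_0(Z),\dots,\delta_{e+c-1}(Z)$ define $V(J_m)$. We check this over the residue field of each point.

At a point of $V(J_m)$, we have $\operatorname{rank}X<n$. So $\psi=0$ and $\operatorname{rank}Z<n$, and the polynomials vanish.

Conversely, suppose the polynomials vanish at a point. If $\operatorname{rank}Z<n$, then $\operatorname{rank}X<n$ and $\psi=0$. The point then lies in $V(J_m)$ by (5.1).

It remains to exclude $\operatorname{rank}Z=n$. In that case, let $A$ be the pivot set of $Z$. By (6.1), $w(A)\ge e+c$. Hence

$$\sum_{j=1}^n(p'+m-n+j-a_j)=e-1+np'-w(A)\le t-1 .$$

All summands are nonnegative, so $a_1\ge p'+m-n+2-t\ge p'+1$. Since $a_1$ indexes the first nonzero row of $Z$, we get $\varphi+\psi=0$.

Applying $\beta$ gives $x_1=\dots=x_c=0$. Therefore $\varphi=0$, and so $\psi=0$. The $v_h$ stay linearly independent over the residue field, so

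$$\delta_{e-t}(X)=\dots=\delta_{e-1}(X)=0.$$

But the pivot set of $X$ is $A'=A-p'$, and $w(A')=w(A)-np'\ge e-t$. This contradicts (6.1).

The claim and Proposition 5.2 prove Theorem C. ∎

### Proof of Theorem B

**Proposition 6.1.** *Suppose $V(I)\subset V(\mathfrak c)$, and suppose $f_1,\dots,f_c$ generate $I$ up to radical, where $c\le n$. Then $\operatorname{ara}J_m\le\max\{m,e+c\}$ for every $m\ge n$.*

*Proof.* First,

$$V(J_m)=\{Xf=0,\ \operatorname{rank}X<n\}. \tag{6.2}$$

At a point where $f=0$, we have $\varphi=0$, and (6.2) follows from (5.1). Near a point where $f\ne0$, we have $J_m=(Xf)$, and $Xf=0$ forces $\operatorname{rank}X<n$.

Write $\delta_w=\delta_w(X)$ and $r=\max\{m,e+c\}$. Define a vector $y$ by

$$y_j=f_j\quad(j\le c),\qquad y_j=f_j+\delta_{e-1-n+j}\quad(c<j\le n).$$

Let $Q_i$ be the $i$th entry of $Xy$, with $Q_i=0$ for $i>m$. We claim that $V(J_m)$ is defined by

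$$g_i=Q_i+\delta_{i-n-1},\qquad1\le i\le r.$$

At a point where $\operatorname{rank}X<n$, all $\delta_w$ vanish and $y=f$. There the equations say exactly that $Xf=0$. By (6.2), it remains to show that the $g_i$ have no common zero with $\operatorname{rank}X=n$.

Suppose they have one, and let $A$ be the pivot set of $X$ there. For $i\in A$ we have $i\le a_n\le n+w(A)$. So $\delta_{i-n-1}=0$ by (6.1), and hence $Q_i=0$. As $X_A$ is invertible, $y=0$.

It follows that $f_1=\dots=f_c=0$, and thus $f=0$. The remaining coordinates of $y$ now give $\delta_w=0$ for $w\ge e+c-n$.

Also, every $Q_i$ vanishes. So the equations give $\delta_w=0$ for $w\le r-n-1$, and in particular for $w<e+c-n$. Thus all $\delta_w$ vanish, contradicting (6.1). ∎

For Theorem B(1), the syzygies are generated by the Koszul relations, so $\mathfrak c=I$. Every minimal prime of $I$ has height $n$. Proposition 5.2 gives $\operatorname{ara}J_m\ge e+n$. Proposition 6.1 with $c=n$ gives the reverse inequality, since $e+n>m$. Finally, $e+n=n(m-n+1)+1$.

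For Theorem B(2), the Koszul relations and minimality give $I\subset\mathfrak c\subset\mathfrak m$. A change of minimal generators changes $J_m$ by an $R$-automorphism of $R[X]$.

We may therefore assume that $f_1,\dots,f_d$ is a system of parameters. To arrange this, use prime avoidance to choose, for $0\le i<d$, an element $f_{i+1}\in I$ outside $\mathfrak mI+(f_1,\dots,f_i)$ and outside the minimal primes of $(f_1,\dots,f_i)$. Then extend to a minimal generating set. Propositions 5.2 and 6.1 give

$$e+d\le\operatorname{ara}J_m\le\max\{m,e+d\}.$$

Since $d\ge1$, there is a prime $\mathfrak q\ne\mathfrak m$. The fibre of $V(J_m)$ over $\mathfrak q$ is the linear space $Xf=0$, of codimension $m$. Krull's height theorem gives $\operatorname{ara}J_m\ge m$, which completes the proof. ∎
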